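\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\title{A triple character sum estimate in $\F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi$ be a non-principal character modulo a large prime $p$ and
put $\Delta=(\log p)^{1/2}/\log\log p.$ We show that if
$A,B,C\subset\F$ and $|A|,|B|\ge p^{1/2}e^{-c\Delta},$ then
$$
\sum_{a\in A}\sum_{b\in B}\sum_{z\in C}\chi(a+b+z)\ll
|A||B||C|^{1-c\Delta/\log p}.
$$
In particular, there is cancellation with two sets smaller than
$p^{1/2}$ and a third set of size $p^{o(1)}.$ We also improve the
result of Schoen and Shkredov on Balog's problem about products of
differences.
\end{abstract}

\section{Introduction}

Let $p$ be a large prime and let $\chi$ be a non-principal
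multiplicative character of $\F,$ with $\chi(0)=0.$ For non-empty
sets $A,B,C\subset\F$ and complex numbers
$\alpha_a,\beta_b,\gamma_z$ of modulus at most $1,$ put
$$
S=\sum_{a\in A}\sum_{b\in B}\sum_{z\in C}
\alpha_a\beta_b\gamma_z\,\chi(a+b+z).
$$
Vinogradov's inequality gives $|S|\le |C|\sqrt{p|A||B|},$ and
Karatsuba~\cite{Kar} saved a power of $p$ when
$|A|>p^{1/2+\varepsilon}$ and $|B|>p^{\varepsilon}.$ Neither result
applies to sets with at most $p^{1/2}$ elements. For double sums,
cancellation in this range is the open part of the Paley graph
conjecture.

For triple sums with unit weights, Hanson~\cite{Han} proved that
$S=o(|A||B||C|)$ if all three sets have at least $\delta p^{1/2}$
elements, where $\delta>0$ is fixed; see also~\cite{SV}. He reduced
the question to Chang's estimate~\cite{Ch} for double sums in which
one set satisfies $|A+A|\le K|A|.$ Schoen and Shkredov~\cite{SS}
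proved such an estimate for $\log K\ll(\log p)^{1/5}.$ Together with
Hanson's reduction, it gives cancellation when
\begin{equation}
\label{eqn:old}
|A|,|B|,|C|\ge p^{1/2}\exp\bigl(-c(\log p)^{1/5}\bigr).
\end{equation}
Recently Cochrane~\cite{Co} showed that the trivial bound for a
double sum is not attained once both sets have $10p^{2/5}$ elements.
This does not yield a saving that tends to infinity.

We raise the exponent $1/5$ in~\eqref{eqn:old} to $1/2,$ up to a
factor $\log\log p,$ and we allow the third set to be very small.
Throughout,
$$
\Delta=\frac{(\log p)^{1/2}}{\log\log p}.
$$

\begin{theorem}
\label{thm:main} There is an absolute constant $c>0$ such that if
$|A|,|B|\ge p^{1/2}e^{-c\Delta},$ then for every $C$ we have
$$
S\ll |A||B||C|^{1-c\Delta/\log p}.
$$
In particular, for such $A,B$ and any $0<\theta\le1,$ the number of
$z\in\F$ with
$$
\Bigl|\sum_{a\in A}\sum_{b\in B}\chi(a+b+z)\Bigr|\ge\theta|A||B|
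$$
is at most
$\exp\bigl(O(\log(2/\theta)(\log p)^{1/2}\log\log p)\bigr).$
\end{theorem}

The second assertion follows from the first if we take $C$ to be the
set of these $z$ and choose the arguments of the $\gamma_z$ suitably.

Balog's problem asks how large $A$ must be for a fixed product of
difference sets to cover the field. Schoen and Shkredov~\cite{SS}
proved that $(2A-2A)^3/(2A-2A)^2=\F$ in the range~\eqref{eqn:old}.
Theorem~\ref{thm:main} enlarges this range too.

\begin{theorem}
\label{thm:cover} There is an absolute constant $c>0$ such that if
$|A|\ge p^{1/2}e^{-c\Delta},$ then
$$
\frac{A-A}{A-A}\cdot\frac{A-A}{A-A}\cdot(2A-2A)=\F.
$$
\end{theorem}

We follow the general plan of~\cite{Ch,Han,SS}, which ends with
Burgess's method~\cite{Bur}. The gain comes from
Lemma~\ref{lem:shifts}, which supplies the shifts for that method at
a small cost. It rests on the entropy minimization argument of
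Gowers, Green, Manners and Tao~\cite{GGMT}. Raghavan~\cite{Rag} used
entropy arguments of this kind to prove the Freiman--Ruzsa theorem
in all abelian groups with bounds
$\exp(O_\varepsilon((\log K)^{1+\varepsilon})),$ and our
Lemma~\ref{lem:growth} should be regarded as a variant of his
approach. Inserting his theorem into Chang's argument should give
our results with $(\log p)^{1/2-\varepsilon}$ in place of $\Delta,$
although we have not seen this recorded. We need no theorem of
Freiman type.

Our results fall short of what is conjectured. We do not reach sets
of size $p^{1/2-\delta}$ with fixed $\delta>0,$ our saving is smaller
than a power of $p,$ and we cannot remove the exceptional values
of~$z.$

We write $mA$ for the $m$-fold sum set of $A,$ and
$\lambda*A=\{\lambda a:\,a\in A\}.$ The number of solutions of
$a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$ is denoted by $E(A,B).$
Denominators in quotient sets are non-zero. Logarithms are natural.

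\section{Lemmas}

We begin with two standard consequences of Weil's bound.

\begin{lemma}
\label{lem:Weil} Let $U\subset\F,$ let $|\gamma_u|\le1,$ and let $r$
be a positive integer. Then
\begin{align*}
\sum_{x\in\F}\Bigl|\sum_{u\in U}\gamma_u\chi(x+u)\Bigr|^{2r}
&\le r^{2r}|U|^rp+2r|U|^{2r}p^{1/2},\\
\sum_{x,y\in\F}\Bigl|\sum_{u\in U}\chi(x+u)\overline\chi(y+u)
\Bigr|^{2r}&\le r^{2r}|U|^rp^2+4r^2|U|^{2r}p.
\end{align*}
\end{lemma}

Indeed, expand the powers. At most $r^{2r}|U|^r$ tuples in $U^{2r}$
have no entry that occurs exactly once. For any other tuple, each
complete sum has modulus at most $2rp^{1/2};$
see~\cite[Theorem 11.23]{IK}.

The next two lemmas are the Ruzsa and Pl\"unnecke inequalities and
the Balog--Szemer\'edi--Gowers theorem; see~\cite{TV}.

\begin{lemma}
\label{lem:PR} Non-empty sets $X,Y,Z\subset\F$ satisfy
$$
|X-Z||Y|\le|X+Y||Y+Z|.
$$
If $|X+Z|\le J|X|,$ then $|hZ-h'Z|\le J^{h+h'}|X|$ for all integers
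$h,h'\ge0.$
\end{lemma}

\begin{lemma}
\label{lem:BSG} Let $J\ge2$ and $E(A,A)\ge|A|^3/J.$ Then some
$A_1\subset A$ satisfies $|A_1|\ge J^{-O(1)}|A|$ and
$|A_1+A_1|\le J^{O(1)}|A_1|.$
\end{lemma}

We also use Lewko's incidence theorem~\cite[Theorem 1]{Lew}.

\begin{lemma}
\label{lem:ST} The number of incidences between $m$ points and $n$
lines in $\F^2$ is at most $3(mn)^{2/3}+m+n+mn/p.$
\end{lemma}

Sum-product estimates of the following kind are known;
compare~\cite{SS}. The passage from a large intersection of two
dilates to a small difference set is as in Garaev~\cite{Gar}
and~\cite[Section 2.8]{TV}.

\begin{lemma}
\label{lem:energy} Let $Y,D\subset\F^*$ be non-empty, with
$|Y+Y|\le\kappa|Y|$ and $|D|^{1/2}\le\min\{|Y|,p/|Y|\}.$ Then the
equation $dy'=d'y$ has $O(\kappa^2|Y||D|^{3/2})$ solutions with
$d,d'\in D$ and $y,y'\in Y.$
\end{lemma}

\begin{proof}
List the elements $\lambda_1,\lambda_2,\ldots$ of $\F^*$ so that
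$N_i=|Y\cap\lambda_i*Y|$ is non-increasing. The number of solutions
is at most $|D|\sum_{i\le|D|}N_i.$

Fix $i\le|D|$ with $N_i>0$ and put $q=\kappa^2|Y|/N_i\ge1.$ For
$j\le i,$ Lemma~\ref{lem:PR} with middle set $Y\cap\lambda_j*Y$
gives
$$
|Y-\lambda_j*Y|\le|Y+Y|^2/N_i\le q|Y|.
$$
Hence at most $iq|Y|$ lines of the form $x-\lambda_jy=w,$ $j\le i,$
meet $Y\times Y,$ and they have $i|Y|^2$ incidences with it. By
Lemma~\ref{lem:ST},
$$
i\le3(iq)^{2/3}+1+\frac{iq}{|Y|}+\frac{iq|Y|}{p}
\le4(iq)^{2/3}+2i^{1/2}q.
$$
Thus $q\gg i^{1/2},$ that is, $N_i\ll\kappa^2|Y|i^{-1/2}.$ It remains
to sum over $i.$
\end{proof}

We now show that a set with small doubling has a large subset whose
iterated sum sets grow slowly.

\begin{lemma}
\label{lem:growth} Let $K\ge3$ and $|A+A|\le K|A|,$ and let
$m\ge\log K$ be an integer. Then there is $A'\subset A$ such that
$$
|A'|\ge K^{-O(\log m)}|A|,\qquad |mA'-mA'|\le K^{O(\log m)}|A'|.
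$$
\end{lemma}

\begin{proof}
Note that $m\ge2.$ Put
$$
t=\lceil40\log m\rceil,\qquad k=2^t,\qquad \eta=1/t,\qquad
\Lambda=t\log K.
$$
Let $\HH$ denote Shannon entropy. For independent random variables
$U,V$ in $\F$ define
\begin{align*}
d(U,V)&=\HH(U-V)-\tfrac12\HH(U)-\tfrac12\HH(V)\ge0,\\
\tau(U,V)&=d(U,V)-\eta\bigl(\HH(U)+\HH(V)\bigr).
\end{align*}
By compactness, we can choose $U,V$ that minimize $\tau$ among
independent pairs with values in $A.$ Since $|A-A|\le K^2|A|,$
comparison with two uniform variables gives
\begin{equation}
\label{eqn:tau}
\tau(U,V)\le2\log K-2\eta\log|A|.
\end{equation}
As $d\ge0$ and both entropies are at most $\log|A|,$ it follows that
\begin{equation}
\label{eqn:Hlow}
\HH(U),\ \HH(V)\ge\log|A|-2\Lambda.
\end{equation}

Let $U_j$ and $V_j$ be sums of $j$ independent copies of $U$ and $V.$
We claim that $\tau(U_j,V_j)$ is non-increasing. For $j\ge2$ write
$U_j=U+U_{j-1}$ and $V_j=V+V_{j-1},$ with all four summands
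independent. The chain rule gives
\begin{align*}
\HH(U-V)+\HH(U_{j-1}-V_{j-1})&\ge\HH(U_j-V_j)+\HH(U-V\mid U_j,V_j),\\
\HH(U)+\HH(U_{j-1})&=\HH(U_j)+\HH(U\mid U_j),
\end{align*}
and the second relation holds for $V$ as well. Therefore
$$
\tau(U,V)+\tau(U_{j-1},V_{j-1})\ge\tau(U_j,V_j)+\overline\tau,
$$
where $\overline\tau$ is the mean value of $\tau$ for the pair
$(U,V)$ conditioned on $(U_j,V_j).$ The conditioned variables are
still independent and take values in $A.$ Hence
$\overline\tau\ge\tau(U,V),$ and the claim follows.

Put $g(j)=\HH(U_j)+\HH(V_j)-2\log|A|+2\Lambda.$ The claim
and~\eqref{eqn:tau} say that $d(U_j,V_j)\le\eta g(j).$ For
independent $W_1,W_2,W_3$ one has the Kaimanovich--Vershik
inequality~\cite{KV}
$$
\HH(W_1+W_2+W_3)+\HH(W_2)\le\HH(W_1+W_2)+\HH(W_2+W_3).
$$
We take $W_2=-V_j$ and let $W_1,W_3$ be copies of $U_j.$ This gives
$$
\HH(U_{2j})\le2\HH(U_j-V_j)-\HH(V_j)=\HH(U_j)+2d(U_j,V_j),
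$$
and similarly for $V_{2j}.$ Thus $g(2j)\le(1+4\eta)g(j).$ Since
$g(1)\le2\Lambda,$ we get $g(k)\le2e^4\Lambda\le110\Lambda.$ In view
of~\eqref{eqn:Hlow},
\begin{equation}
\label{eqn:Hup}
\log|A|-2\Lambda\le\HH(U_1)\le\dots\le\HH(U_k)\le\log|A|+110\Lambda.
\end{equation}
Our choice of $t$ ensures that $k-1\ge7168m^3t\ge7168m^2\Lambda.$
So for some $1\le j<k,$
\begin{equation}
\label{eqn:inc}
\HH(U_{j+1})-\HH(U_j)\le\frac{112\Lambda}{k-1}\le\frac1{64m^2}.
\end{equation}

Let $\nu$ and $\mu$ be the laws of $U$ and $U_j,$ and let $\mu_x$ be
the law of $U_j+x.$ The left side of~\eqref{eqn:inc} is the
$\nu$-average of the relative entropy of $\mu_x$ with respect to the
law of $U_{j+1}.$ Let $A'$ consist of those $x\in A$ for which this
relative entropy is at most $1/(32m^2).$ Then $\nu(A')\ge1/2,$ so
$$
\HH(U)\le\log2+\tfrac12\log|A'|+\tfrac12\log|A|,
$$
and~\eqref{eqn:Hlow} gives $|A'|\ge e^{-6\Lambda}|A|.$ By Pinsker's
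inequality, for $x\in A'$ the measure $\mu_x$ is within $1/(8m)$ of
the law of $U_{j+1}$ in total variation. The triangle inequality now
shows that
\begin{equation}
\label{eqn:TV}
\mu(G+w)\ge\mu(G)-\tfrac14\qquad(G\subset\F,\ w\in mA'-mA').
\end{equation}

It remains to find a small set $G$ of large measure. Write
$\log^+u=\max\{\log u,0\}.$ The function $\phi(u)=u\log^+(|A|u)$ is
convex, and $\mu$ is an average of translates of $\nu.$ Also
$u\log^+(1/(|A|u))\le1/|A|.$ Hence
$$
\sum_x\phi(\mu(x))\le\sum_{x\in A}\phi(\nu(x))
\le\log|A|-\HH(U)+1\le3\Lambda.
$$
Using~\eqref{eqn:Hup}, we obtain
$$
\sum_x\mu(x)\log^+\frac1{|A|\mu(x)}
=\HH(U_j)-\log|A|+\sum_x\phi(\mu(x))\le113\Lambda.
$$
So the set $G=\{x:\,|A|\mu(x)\ge e^{-226\Lambda}\}$ satisfies
$\mu(G)\ge1/2$ and $|G|\le e^{226\Lambda}|A|.$ By~\eqref{eqn:TV},
$$
|mA'-mA'|\le4\sum_{w\in\F}\mu(G+w)=4|G|\le4e^{232\Lambda}|A'|.
$$
Since $\Lambda\ll\log m\log K,$ the lemma follows.
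\end{proof}

In the next lemma we build progressions from binary digits, an idea
used in~\cite{CRS} and~\cite{SS}.

\begin{lemma}
\label{lem:shifts} For every $\varepsilon>0$ there is
$c_1=c_1(\varepsilon)\ge1$ with the following property. Let $K\ge16$
and $|A+A|\le K|A|,$ and put $Q=\exp(c_1\log K\log\log K).$ Then for
every integer $\ell\ge1$ there are a set $X$ and a subset $Y$ of a
translate of $A$ such that
$$
|X|\le2^{\varepsilon\ell}Q|A|,\qquad |Y|\ge Q^{-\ell}|A|,
$$
and $A-jy\subset X$ for all $y\in Y$ and $0\le j<2^\ell.$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:growth} with $m=\lceil c_0(\log K)^2\rceil,$
where $c_0\ge1$ depends on $\varepsilon,$ and put $P=A'-A'.$ Then
$$
|A'|\ge|A|/J,\qquad |mP|\le J|A'|,\qquad \log J\ll\log m\log K.
$$
We have $m\ge4$ and $(\log J)/m\ll c_0^{-1/2}.$ Choose $c_0$ so that
$J^{6/m}\le2^\varepsilon.$

Let $\Gamma\subset\F$ be a maximal set for which the translates
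$u+A',$ $u\in\Gamma,$ are disjoint. For each $x\in\F$ choose
$u(x)\in\Gamma$ with $x\in u(x)+P.$ Then
$$
u(2x)+A'\subset2u(x)+3P+A'.
$$
The set on the right has at most $|4P|\le J|A'|$ elements. Hence,
once $u(x)$ is known, there are at most $J$ possibilities for
$u(2x).$ Similarly, $u(a)+A'\subset A'+A'+P$ for $a\in A',$ so $u(a)$
takes at most $J$ values. The sequence $(u(2^ia))_{0\le i<\ell}$ is
therefore the same for all $a$ in some set $A''\subset A'$ with
$|A''|\ge J^{-\ell}|A'|.$

Fix $a_0\in A''$ and put $Y=A''-a_0.$ Then $|Y|\ge J^{-2\ell}|A|.$
For $y\in Y$ we have $2^iy\in2P$ when $0\le i<\ell,$ and so
$jy\in2\ell P$ when $0\le j<2^\ell.$ As $P=-P,$ we may take
$X=A+2\ell P.$

Let $h=\lceil(2\ell+1)/(m-1)\rceil\le1+6\ell/m.$ Since
$|A'+(m-1)P|\le J|A'|,$ Lemma~\ref{lem:PR} gives
$|(2\ell+1)P|\le J^h|A'|$ and then
$$
|X|\le\frac{|A+A'||A'+2\ell P|}{|A'|}\le KJ^h|A|
\le2^{\varepsilon\ell}KJ|A|.
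$$
For a suitable $c_1$ both $KJ$ and $J^2$ are at most $Q.$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The main step is an estimate for double sums in which one set has
small doubling. We have not tried to optimize the exponent $2/5;$
what matters here is the dependence on $K.$

\begin{lemma}
\label{lem:double} For every $\delta>0$ there is $c_*=c_*(\delta)>0$
with the following property. Let $|A|,|B|\ge p^{2/5+\delta}$ and
$|A+A|\le K|A|,$ where $K\ge16$ and
$$
L=\log K\log\log K\le c_*(\log p)^{1/2}.
$$
Then
$$
\sum_{a\in A}\Bigl|\sum_{b\in B}\beta_b\chi(a+b)\Bigr|
\ll_\delta|A||B|\,p^{-c_*/L}.
$$
\end{lemma}

We first deduce the theorem. Let $c>0$ be a small absolute constant
and put $\theta=|S|/(|A||B||C|).$ By averaging over subsets of $A$
and $B,$ we may assume that
$|A|=|B|=n=\lceil p^{1/2}e^{-c\Delta}\rceil.$ Suppose, for a
contradiction, that
\begin{equation}
\label{eqn:theta}
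\theta\ge8|C|^{-c\Delta/\log p}.
\end{equation}
Then $|C|\ge2$ and $\theta\ge8e^{-c\Delta}.$ Put
$r=\lceil\log p/\log|C|\rceil.$ By~\eqref{eqn:theta},
$$
r\log(8/\theta)\le2c\Delta.
$$
In particular $r\le\Delta$ and $\log|C|\ge(\log p)^{1/2},$ so
$r^2\le|C|^{1/2}.$

Define
$$
f(x)=\frac1{|C|}\sum_{z\in C}\gamma_z\chi(x+z),\qquad
Z=\{x:\,|f(x)|\ge\theta/4\}.
$$
Lemma~\ref{lem:Weil} gives
$\sum_x|f(x)|^{2r}\le(2r+1)p^{1/2}\le4^rp^{1/2},$ whence
$$
|Z|\le(8/\theta)^{2r}p^{1/2}\le e^{5c\Delta}n.
$$
Let $A_0$ be the set of $a\in A$ for which
\begin{equation}
\label{eqn:A0}
\Bigl|\sum_{b\in B}\beta_bf(a+b)\Bigr|\ge\theta n/2.
\end{equation}
Then $|A_0|\ge\theta n/2.$ For each $a\in A_0$ there are at least
$\theta n/4$ elements $b\in B$ with $a+b\in Z.$ Two applications of
the Cauchy--Schwarz inequality give
$$
E(A_0,B)\ge\frac{\theta^4n^4}{64|Z|}\ge e^{-9c\Delta}n^3,\qquad
E(A_0,A_0)\ge\frac{E(A_0,B)^2}{E(B,B)}\ge e^{-18c\Delta}n^3.
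$$
By Lemma~\ref{lem:BSG} there is $A_1\subset A_0$ with
$$
|A_1|\ge n/K,\qquad |A_1+A_1|\le K|A_1|,\qquad K=e^{c_2c\Delta},
$$
where $c_2$ is absolute and independent of $c.$ For large $p$ we have
$K\ge16,$ $|A_1|\ge p^{9/20}$ and
$\log K\log\log K\le c_2c(\log p)^{1/2}.$

Choose $c$ so that $c_2c\le c_*(1/20).$ Then Lemma~\ref{lem:double}
applies to $A_1+z$ and $B$ for every $z\in C.$ Averaging over $z,$ we
get
$$
\sum_{a\in A_1}\Bigl|\sum_{b\in B}\beta_bf(a+b)\Bigr|
\ll|A_1|\,n\exp\bigl(-(\log p)^{1/2}\bigr).
$$
This contradicts~\eqref{eqn:A0}, because $\theta\ge8e^{-c\Delta}.$

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Constants in this proof may depend on $\delta,$ and we may assume
that $p$ is large in terms of $\delta.$ Put
$$
F(x)=\frac1{|B|}\Bigl|\sum_{b\in B}\beta_b\chi(x+b)\Bigr|.
$$
Since $\sum_x\chi(x+b)\overline\chi(x+b')=-1$ for $b\ne b',$ we have
$\sum_xF(x)^2\le p/|B|.$ If $|A|>p^{3/5},$ this gives
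$\sum_{a\in A}F(a)\le|A|p^{-\delta/2},$ which suffices. So let
$|A|\le p^{3/5}.$ By averaging over subsets of $B,$ it is enough to
prove the required bound when $|B|=\lceil p^{2/5}\rceil+1.$

Apply Lemma~\ref{lem:shifts} with
$$
\varepsilon=\frac{\delta}{24},\qquad Q=e^{c_1L},\qquad
\ell=\Bigl\lfloor\frac{\delta\log p}{8\log Q}\Bigr\rfloor,
$$
and put $M=2^\ell.$ If $c_*$ is small, then $\ell\ge(\log p)^{1/2}.$
Thus $K\le Q^\ell\le p^{\delta/8}$ and $(\log p)^4\le M\le p.$ After
removing $0$ from $Y,$ we have
\begin{equation}
\label{eqn:sizes}
|X|\ge|A|\ge|Y|\ge|A|p^{-\delta/4},\qquad
|Y+Y|\le K|A|\le p^{3\delta/8}|Y|.
\end{equation}
The inclusions $A-jy\subset X$ imply that
\begin{equation}
\label{eqn:sigma}
\sum_{a\in A}F(a)\le|X|\sigma\le M^{\delta/24}Q|A|\sigma,
\end{equation}
where
$$
\sigma=\frac1{|X||Y|M}\sum_{x\in X}\sum_{y\in Y}\sum_{j=0}^{M-1}
F(x+jy).
$$

Define
$$
\Psi(u,v)=\frac1M\Bigl|\sum_{j=0}^{M-1}\chi(u+j)\overline\chi(v+j)
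\Bigr|.
$$
We apply the Cauchy--Schwarz inequality to $\sigma,$ expand $F^2$ as
a sum over pairs $b,b'\in B,$ and separate the pairs with $b=b'.$
Fixing the value $b'=b_0$ that contributes most, we find that
\begin{equation}
\label{eqn:CS}
\sigma^2\le\frac1{|B|}+\sum_{u,v}\pi(u,v)\Psi(u,v).
\end{equation}
Here $\pi$ is the distribution of the pair
$$
\Bigl(\frac{x+b_0+d}{y},\ \frac{x+b_0}{y}\Bigr)
$$
when $x,y,d$ are independent and uniform in $X,$ $Y$ and
$D=(B-b_0)\setminus\{0\}.$

If two triples $(x,y,d)$ and $(x',y',d')$ give the same pair, then
$dy'=d'y,$ and $x'$ is determined by $x,y,y'.$ Since
$p^{2/5}\le|Y|\le p^{3/5}$ and $|D|=\lceil p^{2/5}\rceil,$
Lemma~\ref{lem:energy} applies. With~\eqref{eqn:sizes} it gives
$$
\sum_{u,v}\pi(u,v)^2\ll\frac{p^{3\delta/4}}{|X||Y||D|^{1/2}}
\le p^{-1-\delta}.
$$
Take $s=\lceil2\log p/\log M\rceil.$ Then $s\le3\log p/\log M$ and
$s^2\le M^{1/2},$ so $s^{2s}M^{-s}\le1/p.$ By H\"older's inequality
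and Lemma~\ref{lem:Weil},
$$
\Bigl(\sum_{u,v}\pi\Psi\Bigr)^{2s}
\le\Bigl(\sum_{u,v}\pi^2\Bigr)\Bigl(\sum_{u,v}\Psi^{2s}\Bigr)
\ll s^2p^{-\delta},
$$
with a constant independent of $s.$ Hence
$\sum\pi\Psi\ll M^{-\delta/6},$ and~\eqref{eqn:CS} gives
$\sigma\ll M^{-\delta/12}.$ By~\eqref{eqn:sigma},
$$
\sum_{a\in A}F(a)\ll QM^{-\delta/24}|A|.
$$
Our choice of $\ell$ gives $M^{-\delta/24}\le p^{-c_3/L}$ for some
$c_3=c_3(\delta)>0.$ The hypothesis $L^2\le c_*^2\log p$ gives
$Q\le p^{c_1c_*^2/L}.$ It remains to take $c_*$ so small that
$c_1c_*^2+c_*\le c_3.$
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Proof of Theorem~\ref{thm:cover}}

Let $c'$ be the constant of Theorem~\ref{thm:main} and put $c=c'/7.$
Passing to a subset, we may assume that
$|A|=\lceil p^{1/2}e^{-c\Delta}\rceil,$ so that
$p^{1/3}\le|A|\le p^{1/2}.$

Let $R$ be the set of non-zero elements of $(A-A)/(A-A).$ By the
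theorem of R\'edei and Sz\H{o}nyi~\cite{Sz}, a non-collinear set of
$N\le p$ points in $\F^2$ determines at least $(N+3)/2$ directions.
Applying it to $A\times A$ and discarding the two coordinate
directions, we get
$$
|R|\ge\frac{|A|^2-1}{2}\gg pe^{-2c'\Delta/7}.
$$

Fix $a_0\in A$ and $w\in\F^*.$ Let $I$ be the number of solutions of
$$
uv(a_1+a_2-a_3-a_0)=w,\qquad u,v\in R,\quad a_1,a_2,a_3\in A.
$$
Summing over all multiplicative characters $\psi$ of $\F,$ we have
$$
I=\frac1{p-1}\sum_\psi\overline\psi(w)
\Bigl(\sum_{u\in R}\psi(u)\Bigr)^2
\sum_{a_1,a_2,a_3\in A}\psi(a_1+a_2-a_3-a_0).
$$
The principal character contributes at least
$$
\frac{|R|^2(|A|^3-|A|^2)}{p-1}\gg|R||A|^3e^{-2c'\Delta/7}.
$$
For any other $\psi,$ Theorem~\ref{thm:main} with $C=-A-a_0$ bounds
the innermost sum by $O(|A|^3e^{-c'\Delta/3}).$ By orthogonality,
these characters contribute $O(|R||A|^3e^{-c'\Delta/3})$ in total.
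As $2/7<1/3,$ we get $I>0$ for large $p.$ So
$RR(2A-2A)$ contains every $w\ne0.$ It also contains $0,$ and
Theorem~\ref{thm:cover} follows.

\end{document}
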